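\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short convergence proof for an inertial gradient algorithm\\
in smooth non-convex minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} L\'aszl\'o proved that a gradient algorithm with
Nesterov type inertia converges to a critical point of a smooth non-convex
function, if a regularization of that function has the Kurdyka-{\L}ojasiewicz
property at a cluster point. We give a short, self-contained proof for the whole
range of parameters. Each iteration is split into its inertial move and its
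gradient move. In these two variables, completing a single square shows that an
energy with constant coefficients decreases, and the classical argument for
gradient descent does the rest. The same inequalities give the convergence rates
in terms of the {\L}ojasiewicz exponent.

\section{Introduction}

Inertial methods, such as those of Polyak \cite{Pol} and Nesterov \cite{Nes83},
need not decrease the objective at every step. Their analysis rests on an energy
that does decrease, and the length of that analysis depends largely on the energy
chosen.

Throughout, $g:\R^m\to\R$ is differentiable, possibly non-convex, and $\nabla g$
is Lipschitz continuous with constant $L_g\ge0$. For the problem
\begin{equation}\label{pb}
\inf_{x\in\R^m}g(x),
\end{equation}
L\'aszl\'o \cite{L} proposed the following algorithm. Given $x_{-1},x_0\in\R^m$,
set for $n\ge0$
\begin{equation}\label{alg}
\left\{
\begin{aligned}
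y_n&=x_n+\frac{\beta n}{n+\alpha}(x_n-x_{n-1}),\\
x_{n+1}&=y_n-s\nabla g(y_n),
\end{aligned}
\right.
\end{equation}
where $\alpha>0$, $\beta\in(0,1)$, $s>0$ and $sL_g<2(1-\beta)$.

The main theorem of \cite{L} asserts the convergence of $(x_n)$ under a
Kurdyka-{\L}ojasiewicz (KL) hypothesis at one cluster point. It is proved there
with the energy $g(y_n)+\delta_n\|x_n-x_{n-1}\|^2$. This choice leads to five
sequences of coefficients, whose limits show that the energy decreases from some
index on. Convergence is then deduced from an abstract theorem for two-step
methods, developed for the purpose.

Related analyses give parts of the theorem. The earlier version \cite{L0} relies
on the uniformized KL property of \cite{BST} and assumes bounded iterates. Wen,
Chen and Pong \cite{WCP} have a short decrease estimate for an energy of the form
$g(x_n)+\mathrm{const}\cdot\|x_n-x_{n-1}\|^2$, the form used for the heavy ball
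method in \cite{ZK,OCBP}. Their result, like the KL results for bounded iterates
in \cite{LFP,JWD}, concerns stepsizes $s\le1/L_g$, whereas \eqref{alg} admits
larger ones when $\beta<\frac12$. The later theorem of \cite{L2} needs only one
cluster point, but for \eqref{alg} it requires $(1+2\beta)sL_g<2(1-\beta)$. Josz,
Lai and Li \cite{JLL} treat semi-algebraic functions with locally Lipschitz
gradients, for sufficiently small stepsizes.

We work with the energy
$$g(x_n)+\frac1{2s\beta}\|y_n-x_n\|^2 .$$
The variable inertial coefficient is absorbed in $y_n-x_n$ and never enters the
computation. For every $n$ and every admissible $s$, the energy drops by at least
a fixed multiple of the squared length of the path $x_n\to y_n\to x_{n+1}$. The
same length bounds both the gradient and the displacement, exactly as for gradient
descent, so no convergence theory for two-step methods is needed.

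Section 2 contains the proof of the convergence theorem. In Section 3 we recover
the rates of \cite{L}. The only result used without proof is the descent lemma
\eqref{desc}.

\section{Convergence analysis}

Our goal is the following statement, which is \cite[Theorem 1]{L}. It is assumed
there in addition that $g$ is bounded from below; we will not need this.

\begin{theorem}\label{main}
Let $(x_n)$ be generated by Algorithm \eqref{alg} from arbitrary starting points,
and let $x^*$ be one of its cluster points. Suppose that
$$H:\R^m\times\R^m\to\R,\qquad H(x,y)=g(x)+\tfrac12\|y-x\|^2,$$
has the KL property at $z^*=(x^*,x^*)$. Then $x_n\to x^*$ and $\nabla g(x^*)=0$.
\end{theorem}

\subsection{An abstract convergence lemma}

We first recall the KL property, which originates in \cite{Loj,Kur}.

\begin{definition}\label{KL}
A differentiable function $F:\R^d\to\R$ has the \emph{KL property} at $z^*$ if
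there are $r>0$, $\eta\in(0,+\infty]$ and a continuous concave function
$\varphi:[0,\eta)\to[0,+\infty)$, of class $C^1$ on $(0,\eta)$, with
$\varphi(0)=0$ and $\varphi'>0$, such that
$$\varphi'\big(F(z)-F(z^*)\big)\,\|\nabla F(z)\|\ge1
\quad\text{whenever }\|z-z^*\|<r\text{ and }0<F(z)-F(z^*)<\eta .$$
\end{definition}

Let $F:\R^d\to\R$ be of class $C^1$. For points $z_n\in\R^d$, numbers
$\ell_n\ge0$ and constants $a,b>0$, we consider the following conditions, required
for all $n\ge0$.
\begin{itemize}
\item[(H1)] $a\ell_n^2\le F(z_n)-F(z_{n+1})$.
\item[(H2)] $\|\nabla F(z_n)\|\le b\ell_n$ and $\|z_{n+1}-z_n\|\le b\ell_n$.
\end{itemize}

\begin{lemma}\label{abstract}
Assume {\rm(H1)} and {\rm(H2)}, and let $F$ have the KL property at a cluster
point $z^*$ of $(z_n)$. Then $z_n\to z^*$ and $\nabla F(z^*)=0$. Moreover,
$E_n:=F(z_n)-F(z^*)\downarrow0$ and
\begin{equation}\label{tail}
\sum_{k\ge n}\ell_k\le\frac ba\,\varphi(E_n)\quad\text{for all large }n.
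\end{equation}
\end{lemma}

\begin{proof}
The sequence $(E_n)$ is nonincreasing and has a subsequence tending to $0$, so
$E_n\downarrow0$. Hence $\ell_n\to0$ by (H1), and $\nabla F(z^*)=0$ by (H2).
Dropping finitely many terms, we may assume that $E_n<\eta$ for all $n$. We claim
that
\begin{equation}\label{step}
\varphi(E_n)-\varphi(E_{n+1})\ge\frac ab\,\ell_n
\quad\text{whenever }\|z_n-z^*\|<r.
\end{equation}
If $\ell_n=0$, this holds because $\varphi$ is increasing. Otherwise $E_n>0$ by
(H1), and concavity, (H1), (H2) and the KL inequality give
$$\varphi(E_n)-\varphi(E_{n+1})\ge\varphi'(E_n)\,a\ell_n^2
\ge\frac ab\,\ell_n\,\varphi'(E_n)\|\nabla F(z_n)\|\ge\frac ab\,\ell_n .$$

Now put $W_n=\|z_n-z^*\|+\frac{b^2}a\varphi(E_n)$. If $W_n<r$, then \eqref{step}
applies, and with (H2) it yields $W_{n+1}-W_n\le b\ell_n-b\ell_n=0$. A subsequence
of $(W_n)$ tends to $0$. Thus $(W_n)$ falls below $r$, is nonincreasing from then
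on, and tends to $0$. In particular $z_n\to z^*$, and summing \eqref{step} gives
\eqref{tail}.
\end{proof}

\begin{remark}
Lemma \ref{abstract} is not new. It is the argument of {\L}ojasiewicz in the
discrete form of Absil, Mahony and Andrews \cite[Theorem 3.2]{AMA}, with a general
$\varphi$ as in \cite{ABS}. The monotonicity of $W_n$ is a compact way of writing
their proof that the iterates stay near $z^*$. In \cite{L}, as in \cite{OCBP}, the
abstract conditions bound the gradient by two consecutive increments, while the
decrease controls only one. This mismatch is what calls for the longer argument
given there. Here the same $\ell_n$ occurs in both conditions; measuring two
increments together in this way also appears in \cite{JLL}.
\end{remark}

\subsection{The convergence of Algorithm \eqref{alg}}

We use the descent lemma in its two-sided form \cite[Lemma 1.2.3]{Nes04}:
\begin{equation}\label{desc}
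|g(x)-g(y)-\ip{\nabla g(y)}{x-y}|\le\frac{L_g}2\|x-y\|^2
\qquad\text{for all }x,y\in\R^m.
\end{equation}
Denote the inertial move, the gradient move and their total length by
$$u_n=y_n-x_n,\qquad v_n=x_{n+1}-y_n=-s\nabla g(y_n),\qquad
\ell_n=\|u_n\|+\|v_n\|.$$
Since $x_{n+1}-x_n=u_n+v_n$, the first line of \eqref{alg} implies
\begin{equation}\label{inertia}
\|u_{n+1}\|\le\beta\|u_n+v_n\|.
\end{equation}
As in \cite{L}, a rescaling turns the energy into a value of $H$. With
$c=1/\sqrt{s\beta}$, let
$$z_n=(x_n,\;x_n+cu_n),\qquad\text{so that}\qquad
H(z_n)=g(x_n)+\frac1{2s\beta}\|u_n\|^2 .$$

\begin{lemma}\label{decrease}
Let $a=\frac{2(1-\beta)-sL_g}{4s}>0$. Then $H(z_n)-H(z_{n+1})\ge a\ell_n^2$ for
all $n\ge0$.
\end{lemma}

The proof has two steps. We expand $g(x_n)$ and $g(x_{n+1})$ around $y_n$, as is
done in \cite{WCP}, and then we complete a square in $u_n$ and $v_n$.

\begin{proof}
Write $u=u_n$ and $v=v_n$. Since $\nabla g(y_n)=-v/s$, inequality \eqref{desc}
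with $y=y_n$ gives
\begin{equation}\label{two}
g(x_n)\ge g(y_n)+\frac1s\ip vu-\frac{L_g}2\|u\|^2,\qquad
g(x_{n+1})\le g(y_n)-\frac1s\|v\|^2+\frac{L_g}2\|v\|^2 .
\end{equation}
Subtracting and using \eqref{inertia}, we obtain
$$2s\big(H(z_n)-H(z_{n+1})\big)\ge
2\ip v{u+v}+\frac1\beta\|u\|^2-\beta\|u+v\|^2-sL_g\big(\|u\|^2+\|v\|^2\big).$$
Now
\begin{equation}\label{square}
2\ip v{u+v}+\frac1\beta\|u\|^2-\beta\|u+v\|^2
=2(1-\beta)\big(\|u\|^2+\|v\|^2\big)+\frac1\beta\|(1-\beta)u+\beta v\|^2,
\end{equation}
because both sides equal
$(\frac1\beta-\beta)\|u\|^2+2(1-\beta)\ip uv+(2-\beta)\|v\|^2$. Discarding the
last square in \eqref{square} leaves
$H(z_n)-H(z_{n+1})\ge2a(\|u\|^2+\|v\|^2)\ge a\ell_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{abstract} with $F=H$. Condition (H1) is Lemma \ref{decrease}.
From $\nabla H(z_n)=(\nabla g(x_n)-cu_n,\;cu_n)$ and \eqref{inertia} we get
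\begin{align*}
\|\nabla H(z_n)\|&\le\|\nabla g(y_n)\|+(L_g+2c)\|u_n\|
\le\big(\tfrac1s+L_g+2c\big)\ell_n,\\
\|z_{n+1}-z_n\|&\le2\|x_{n+1}-x_n\|+c\|u_{n+1}\|+c\|u_n\|\le(2+2c)\ell_n,
\end{align*}
so (H2) holds with $b$ the larger of the two constants.

Let $x_{n_k}\to x^*$. Since $H(z_{n_k})\ge g(x_{n_k})\to g(x^*)$, the
nonincreasing sequence $(H(z_n))$ is bounded from below. Then (H1) gives
$u_n\to0$, and so $z_{n_k}\to z^*$. By Lemma \ref{abstract}, $z_n\to z^*$ and
$0=\nabla H(z^*)=(\nabla g(x^*),0)$. The first components of these two relations
are the assertions of the theorem.
\end{proof}

\section{Convergence rates from the {\L}ojasiewicz exponent}

When $\varphi$ is a power function, the inequalities above also yield the rates
obtained in \cite[Section 3]{L}.

\begin{definition}
A differentiable function $F$ has the \emph{{\L}ojasiewicz property} at $z^*$,
with constant $K>0$ and exponent $\theta\in[0,1)$, if
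$|F(z)-F(z^*)|^\theta\le K\|\nabla F(z)\|$ for all $z$ near $z^*$, where $0^0=0$.
\end{definition}

Such a function has the KL property at $z^*$ with
$\varphi(t)=\frac K{1-\theta}t^{1-\theta}$.

\begin{theorem}\label{rates}
Let $(x_n)$ and $(y_n)$ be generated by Algorithm \eqref{alg}, let $x^*$ be a
cluster point of $(x_n)$, and let $H$ have the {\L}ojasiewicz property at
$z^*=(x^*,x^*)$ with constant $K$ and exponent $\theta$. Put
$$e_n=\max\{g(x_n),g(y_n)\}-g(x^*),\qquad
d_n=\max\{\|x_n-x^*\|,\|y_n-x^*\|\}.$$
Then $x_n\to x^*$, $\nabla g(x^*)=0$, and there are $C>0$ and $Q\in(0,1)$ such
that, for all large $n$:
\begin{itemize}
\item[\rm(i)] if $\theta=0$, then $x_n=y_n=x^*$;
\item[\rm(ii)] if $\theta\in(0,\frac12]$, then $e_n\le CQ^n$ and
$d_n\le CQ^{n/2}$;
\item[\rm(iii)] if $\theta\in(\frac12,1)$, then $e_n\le Cn^{-\frac1{2\theta-1}}$
and $d_n\le Cn^{-\frac{1-\theta}{2\theta-1}}$.
\end{itemize}
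\end{theorem}

We follow the usual plan for such estimates (see \cite{AB,FGP}): first bound $e_n$
and $d_n$ in terms of $E_n=H(z_n)-H(z^*)$, then solve a recursion for $E_n$.

\begin{proof}
Theorem \ref{main} and its proof apply, so $z_n\to z^*$, $\nabla g(x^*)=0$ and
$E_n\downarrow0$. If $E_n=0$ for some $n$, then (H1) gives $\ell_k=0$ for all
$k\ge n$. Hence $x_k=y_k=x^*$ for these $k$, and all claims hold. Assume from now
on that every $E_n$ is positive.

\textbf{Step I.} We have $g(x_n)-g(x^*)\le E_n$. The first inequality in
\eqref{two} gives $g(y_n)-g(x_n)\le(\frac1s+\frac{L_g}2)\ell_n^2$, and
$\ell_n^2\le E_n/a$ by (H1). Furthermore, the path $x_n,y_n,x_{n+1},y_{n+1},\dots$
tends to $x^*$, so $d_n\le\sum_{k\ge n}\ell_k$. In view of \eqref{tail}, there is
$M>0$ such that
\begin{equation}\label{reduce}
e_n\le ME_n\quad\text{and}\quad d_n\le ME_n^{1-\theta}\quad\text{for all large }n.
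\end{equation}

\textbf{Step II.} Let $\kappa=a/(bK)^2$. By (H1), (H2) and the {\L}ojasiewicz
property,
$$E_n-E_{n+1}\ge\frac a{b^2}\|\nabla H(z_n)\|^2\ge\kappa E_n^{2\theta}
\quad\text{for all large }n.$$
For $\theta=0$ this contradicts $E_n\to0$, which proves (i). For
$\theta\in(0,\frac12]$ it gives $0<E_{n+1}\le(1-\kappa)E_n$ once $E_n\le1$. Thus
$E_n=O(Q^n)$ with $Q=1-\kappa\in(0,1)$, and (ii) follows from \eqref{reduce},
since $1-\theta\ge\frac12$. For $\theta>\frac12$, the convexity of
$t\mapsto t^{1-2\theta}$ on $(0,+\infty)$ gives
$$E_{n+1}^{1-2\theta}-E_n^{1-2\theta}
\ge(2\theta-1)E_n^{-2\theta}(E_n-E_{n+1})\ge(2\theta-1)\kappa$$
for all large $n$. Summing, we find $E_n=O(n^{-1/(2\theta-1)})$, and
\eqref{reduce} yields (iii).
\end{proof}

\begin{remark}
In \cite{L} the rates are stated for $g$ bounded from below, with $z^*$ a cluster
point of an auxiliary sequence whose first component is a shift of $(y_n)$. In
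that situation Lemma \ref{decrease} gives $y_n-x_n\to0$. Hence $x^*$ is a cluster
point of $(x_n)$, and Theorem \ref{rates} applies.
\end{remark}

\section{Conclusions}

The convergence theorem and the rates of \cite{L} follow from the identity
\eqref{square} and the classical one-step KL argument. The identity also explains
the stepsize condition: $2(1-\beta)$ is the smallest eigenvalue of the quadratic
form on its left-hand side.

The inertial rule was used only through \eqref{inertia}. Theorems \ref{main} and
\ref{rates} therefore hold, with the same proofs, for any choice of $y_n$ with
$\|y_n-x_n\|\le\beta\|x_n-x_{n-1}\|$. This covers restarts and arbitrary inertial
coefficients in $[-\beta,\beta]$, convergent or not. As in \cite{L}, the case
$\beta=1$ is not covered.

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony, B. Andrews, \emph{Convergence of the
iterates of descent methods for analytic cost functions}, SIAM J. Optim. 16
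(2005), 531--547.

\bibitem{AB} H. Attouch, J. Bolte, \emph{On the convergence of the proximal
algorithm for nonsmooth functions involving analytic features}, Math. Program.
116 (2009), 5--16.

\bibitem{ABS} H. Attouch, J. Bolte, B.F. Svaiter, \emph{Convergence of descent
methods for semi-algebraic and tame problems: proximal algorithms,
forward-backward splitting, and regularized Gauss-Seidel methods}, Math. Program.
137 (2013), 91--129.

\bibitem{BST} J. Bolte, S. Sabach, M. Teboulle, \emph{Proximal alternating
linearized minimization for nonconvex and nonsmooth problems}, Math. Program. 146
(2014), 459--494.

\bibitem{FGP} P. Frankel, G. Garrigos, J. Peypouquet, \emph{Splitting methods with
variable metric for Kurdyka-{\L}ojasiewicz functions and general convergence
rates}, J. Optim. Theory Appl. 165 (2015), 874--900.

\bibitem{JWD} Z. Jia, Z. Wu, X. Dong, \emph{An inexact proximal gradient algorithm
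with extrapolation for a class of nonconvex nonsmooth optimization problems},
J. Inequal. Appl. 2019, article 125.

\bibitem{JLL} C. Josz, L. Lai, X. Li, \emph{Convergence of the momentum method for
semialgebraic functions with locally Lipschitz gradients}, arXiv:2307.03331
(2023).

\bibitem{Kur} K. Kurdyka, \emph{On gradients of functions definable in o-minimal
structures}, Ann. Inst. Fourier 48 (1998), 769--783.

\bibitem{L} S.C. L\'aszl\'o, \emph{Convergence rates for an inertial algorithm of
gradient type associated to a smooth non-convex minimization}, arXiv:1811.09616
(2018); Math. Program. 190 (2021), 285--329.

\bibitem{L0} S.C. L\'aszl\'o, earlier version of \cite{L}, arXiv:1807.00387
(2018).

\bibitem{L2} S.C. L\'aszl\'o, \emph{Forward-backward algorithms with different
inertial terms for structured non-convex minimization problems}, arXiv:2002.07154
(2020).

\bibitem{LFP} J. Liang, J. Fadili, G. Peyr\'e, \emph{A multi-step inertial
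forward-backward splitting method for non-convex optimization}, Advances in Neural
Information Processing Systems 29 (2016); arXiv:1606.02118.

\bibitem{Loj} S. {\L}ojasiewicz, \emph{Une propri\'et\'e topologique des
sous-ensembles analytiques r\'eels}, in: Les \'Equations aux D\'eriv\'ees
Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{Nes83} Y. Nesterov, \emph{A method of solving a convex programming
problem with convergence rate $O(1/k^2)$}, Soviet Math. Dokl. 27 (1983), 372--376.

\bibitem{Nes04} Y. Nesterov, \emph{Introductory Lectures on Convex Optimization:
A Basic Course}, Kluwer, 2004.

\bibitem{OCBP} P. Ochs, Y. Chen, T. Brox, T. Pock, \emph{iPiano: inertial proximal
algorithm for nonconvex optimization}, SIAM J. Imaging Sci. 7 (2014), 1388--1419.

\bibitem{Pol} B.T. Polyak, \emph{Some methods of speeding up the convergence of
iteration methods}, USSR Comput. Math. Math. Phys. 4(5) (1964), 1--17.

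\bibitem{WCP} B. Wen, X. Chen, T.K. Pong, \emph{Linear convergence of proximal
gradient algorithm with extrapolation for a class of nonconvex nonsmooth
minimization problems}, SIAM J. Optim. 27 (2017), 124--145.

\bibitem{ZK} S.K. Zavriev, F.V. Kostyuk, \emph{Heavy-ball method in nonconvex
optimization problems}, Comput. Math. Model. 4 (1993), 336--341.

\end{thebibliography}
\end{document}
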